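\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\GL}{GL}
\newcommand{\N}{\mathcal{N}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\parindent0pt
\parskip1ex
\title{\bf Finite parabolic conjugation on nilpotent matrices by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of M.~Boos' criterion for a parabolic subgroup of $\GL_n$ to have finitely many orbits on the matrices $N$ with $N^x=0$, in the corrected form due to G.~Bellamy and M.~Boos. One lemma on extending linear isomorphisms replaces covering theory and the calculation of Auslander--Reiten quivers. The proof assumes nothing beyond the Jordan normal form and works over every infinite field.
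\end{abstract}

\section{Introduction}\label{intro}
The group $\GL_n$ has finitely many orbits on the variety $\N_n^{(x)}$ of $n\times n$-matrices $N$ with $N^x=0$. For a parabolic subgroup $P$, the answer depends on $x$ and on the block sizes of $P$.

The case $x=2$ has been treated in several ways. Over $\mathbf C$, finiteness follows from D.~Panyushev's description of the spherical nilpotent orbits \cite{Pa}. M.~Boos and M.~Reineke \cite{BoRe} classify the orbits by means of quivers, extending work of A.~Melnikov \cite{Me}. P.-E.~Chaput, L.~Fresse and T.~Gobet \cite[Example 7.3]{CFG} relate them to pairs of flags.

The general criterion is the main theorem of M.~Boos' article \cite[Theorem 7.1]{Bo}. It names two finite cases: $x\leq2$, and $x=3$ with $P$ maximal. As printed, its ``only if'' part needs a correction. Besides $\GL_n$ itself, the groups of block sizes $(1,n-1)$ and $(n-1,1)$ have finitely many orbits for every $x$. This is the case of the enhanced nilpotent cone of P.~Achar and A.~Henderson \cite{AH} and R.~Travkin \cite{Tr}, and it was added to the criterion by G.~Bellamy and M.~Boos \cite[Section 4]{BeBo}. We prove the complete statement as Theorem~\ref{main}.

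The difficulty lies in the case $x=3$. The only earlier proof we know is that of \cite{Bo}. It passes to the covering of a quiver with relations, calculates the Auslander--Reiten quivers of two truncations with eight and ten vertices, and arrives at thirty indecomposable representations. We show instead that an orbit is determined by some dimensions together with one flag and two subspaces in a subspace of the image of $N^2$. Such a configuration is in turn determined by some dimensions and a pair of flags.

Both reductions follow from one extension lemma, proved in Section~\ref{theory}. After rephrasing the problem in Section~\ref{trans}, we apply the lemma to $x=2$ in Section~\ref{x2} and to $x=3$ in Section~\ref{x3}. Section~\ref{crit} completes the proof of the criterion. We do not treat the results of \cite{Bo} on orbit closures and wildness, and we do not need its list of indecomposables.

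Two of our devices are classical. Restricting $N$ to its image is familiar from the inductive proof of the Jordan normal form, and extending an isomorphism vector by vector is familiar from I.~Kaplansky's and G.~Mackey's proof of Ulm's theorem \cite{KM}. The new part is the reduction in Section~\ref{x3}.

\section{Theoretical background}\label{theory}
Let $K$ be a field. All vector spaces are finite-dimensional over $K$. A \textit{flag} in $Z$ is a chain of subspaces $Z_1\subseteq\dots\subseteq Z_m=Z$, where repetitions are allowed.

We will compare two sets of data of the same kind, marking the second by primes. An isomorphism \textit{matches} a subspace $S$ if it maps $S$ onto its counterpart $S'$. If it matches two subspaces, then it matches their sum and their intersection.

\begin{lemma}[Extension]\label{ext}
Let $f\colon Z\to T$ be a linear map, $(Z_i)$ a flag in $Z$ and $Y\subseteq Z$ a subspace. Let primed data be given with $\dim Z_i=\dim Z'_i$ for all $i$. Assume that $h\colon Y\to Y'$ and $k\colon T\to T'$ are isomorphisms such that
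\begin{enumerate}
\item[(a)] $f'h=kf$ on $Y$,
\item[(b)] $h$ matches every $Y\cap Z_i$,
\item[(c)] $k$ matches every $fZ_i$.
\end{enumerate}
Then $h$ extends to an isomorphism $g\colon Z\to Z'$ which matches every $Z_i$ and satisfies $f'g=kf$.
\end{lemma}
\begin{proof}
We use induction on $\dim Z/Y$, the case $Y=Z$ being clear. Let $i$ be minimal with $Z_i\not\subseteq Y$. By (b) and the equality of dimensions, $i$ is also minimal with $Z'_i\not\subseteq Y'$. By (c), the vector space
\[R=\{(z,z')\in Z_i\oplus Z'_i\mid kf(z)=f'(z')\}\]
projects onto both $Z_i$ and $Z'_i$. Thus each of the conditions $z\in Y$ and $z'\in Y'$ defines a proper subspace of $R$. No vector space is the union of two proper subspaces, so there is $(z,z')\in R$ with $z\notin Y$ and $z'\notin Y'$.

Extend $h$ to $Y+Kz$ by $z\mapsto z'$. Then (a) and (c) still hold. So does (b), since $(Y+Kz)\cap Z_j$ equals $Z_j$ for $j<i$ and $(Y\cap Z_j)+Kz$ for $j\geq i$, and likewise with primes.
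\end{proof}

The next two facts are well known; they belong to the types $A$ and $D$ in the classification of P.~Magyar, J.~Weyman and A.~Zelevinsky \cite{MWZ}. Both follow quickly from the lemma.

\begin{corollary}\label{flags}
Consider flags of fixed lengths.
\begin{enumerate}
\item A space with two flags $(F_i)$ and $(G_j)$ is determined up to isomorphism by the numbers $\dim(F_i\cap G_j)$.
\item In each dimension, there are finitely many isomorphism classes of spaces $X$ with a flag $(F_i)$ and two subspaces $S$ and $L$.
\end{enumerate}
\end{corollary}
\begin{proof}
1. Start with $G_0=0$ and extend successively from $Y=G_{j-1}$ to $Z=G_j$, using Lemma~\ref{ext} with $Z_i=F_i\cap G_j$ and $T=0$.

2. Let $\rho\colon X\to X/L$ be the projection. Consider the numbers $\dim F_i$ and $\dim(F_i\cap S)$, and the isomorphism class of $X/L$ with the two chains $(\rho F_i)$ and $(\rho(F_i\cap S))$. By part 1, these data take finitely many values. Assume that they agree for $X$ and $X'$, and let $k\colon X/L\to X'/L'$ match both chains. Apply Lemma~\ref{ext} twice with $f=\rho$ and this $k$: first extend from $0$ to $S$ with the flag $(F_i\cap S)$, then from $S$ to $X$ with the flag $(F_i)$. The resulting isomorphism $g$ matches $S$ and all $F_i$. It matches $L=\ker\rho$ because $\rho'g=k\rho$.
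\end{proof}

\section{Translation to a linear-algebraic setup}\label{trans}
Let $P\subseteq\GL_n(K)$ be the parabolic subgroup with positive block sizes $(b_1,\dots,b_p)$. It is the stabilizer of a flag $(F_i)$ in $K^n$ with $\dim F_i=b_1+\dots+b_i$, and $\GL_n(K)$ is transitive on the flags of these dimensions.

Hence the $P$-orbits in $\N_n^{(x)}$ correspond bijectively to the isomorphism classes of triples $(V,N,(F_i))$, where $(F_i)$ is a flag of these dimensions in $V$ and $N$ is an endomorphism of $V$ with $N^x=0$. An isomorphism of triples is a linear isomorphism $g\colon V\to V'$ which matches every $F_i$ and satisfies $N'g=gN$. For $p=2$ we write $(V,N,U)$ with $U=F_1$.

\section{$P$-orbits in $\N_n^{(2)}$}\label{x2}
The following invariants are those of \cite{BoRe}.

\begin{proposition}\label{two}
The $P$-orbit of $N\in\N_n^{(2)}$ is determined by the numbers $\dim(F_i\cap NF_j)$. In particular, there are finitely many orbits.
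\end{proposition}
\begin{proof}
If these numbers agree for two triples, Corollary~\ref{flags}(1) gives an isomorphism $h\colon NV\to N'V'$ matching the flags $(F_i\cap NV)$ and $(NF_j)$. Apply Lemma~\ref{ext} with $Z_i=F_i$, $Y=T=NV$, $f=N$ and $k=h$. Condition (a) holds since both of its sides vanish. The extension $g$ matches every $F_i$ and satisfies $N'g=hN=gN$.
\end{proof}

\section{Maximal parabolic subgroups and $\N_n^{(3)}$}\label{x3}
Let $(V,N,U)$ be a triple with $N^3=0$. We define four subspaces of $NV$,
\[A=U\cap NV,\qquad B=NU,\qquad C=N^2U,\qquad D=N^2V.\]
They satisfy $NA\subseteq B\cap D$, $NB=C\subseteq D$ and $ND=0$. The chain $B\subseteq B+C\subseteq B+D$ induces a flag in $A$,
\[A_1=A\cap B,\qquad A_2=A\cap(B+C),\qquad A_3=A\cap(B+D),\qquad A_4=A.\]
The \textit{core} of the triple is the space $X=(A\cap D)+(B\cap D)$ together with the two subspaces $A\cap D$ and $C\cap X$ and the flag
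\[NA_1\subseteq NA_2\subseteq NA_3\subseteq NA_4\subseteq B\cap D\subseteq X.\]

\begin{proposition}\label{three}
A triple $(V,N,U)$ with $N^3=0$ is determined up to isomorphism by the isomorphism class of its core and the dimensions of
\[A_1,\ \dots,\ A_4,\quad B,\quad C,\quad D,\quad B+C,\quad B+D,\quad NV,\quad U,\quad V.\]
In particular, a maximal parabolic subgroup has finitely many orbits in $\N_n^{(3)}$.
\end{proposition}
\begin{proof}
The second claim follows from the first by Corollary~\ref{flags}(2). For the first, consider two triples for which these dimensions agree, and let $h_0\colon X\to X'$ be an isomorphism of their cores. Let $\pi\colon V\to V/B$ be the projection. We use Lemma~\ref{ext} to construct isomorphisms on $A$, $V/B$, $D$, $NV$ and $V$, in this order. In each step, the dimensions of the flags agree by assumption.

\textbf{Step 1: the space $A$.} Take $f=N\colon A\to X$, the flag $(A_i)$, $Y=A\cap D$, $h=h_0|_Y$ and $k=h_0$. Condition (a) holds since both sides vanish, and (c) holds by the definition of the core. Condition (b) follows from
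\begin{gather*}
Y\cap A_1=Y\cap(B\cap D),\qquad Y\cap A_3=Y\cap A_4=Y,\\
Y\cap A_2=Y\cap\bigl((B\cap D)+(C\cap X)\bigr).
\end{gather*}
For the last equality, let $y=b+c$ with $y\in Y$, $b\in B$ and $c\in C$; then $b=y-c\in D$, and therefore $c=y-b\in X$. We obtain $h_1\colon A\to A'$ which agrees with $h_0$ on $A\cap D$, matches every $A_i$ and satisfies $N'h_1=h_0N$.

\textbf{Step 2: the space $V/B$.} Since $h_1$ matches $A_1=A\cap B$, it induces an isomorphism $\pi A\to\pi'A'$. The latter matches
\[\pi A\cap\pi C=\pi A_2\qquad\text{and}\qquad\pi A\cap\pi D=\pi A_3.\]
Extend it by the lemma, with $T=0$ and the flag $\pi C\subseteq\pi D\subseteq V/B$. We obtain $h_2\colon V/B\to V'/B'$ which matches $\pi C$ and $\pi D$ and satisfies $\pi'h_1=h_2\pi$ on $A$.

\textbf{Step 3: the space $D$.} Take $f=\pi\colon D\to V/B$, the flag $C\subseteq D$, $Y=X$, $h=h_0$ and $k=h_2$. Condition (a) holds on $A\cap D$, where $h_0=h_1$, and on $B\cap D$, where both sides vanish; thus it holds on $X$. Condition (b) holds since $h_0$ matches $C\cap X$, and (c) holds by Step 2. We obtain $h_3\colon D\to D'$ which extends $h_0$, matches $C$ and satisfies $\pi'h_3=h_2\pi$ on $D$.

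\textbf{Step 4: the space $NV$.} The maps $h_1$ and $h_3$ restrict to the same isomorphism $A\cap D\to A'\cap D'$, so they glue to an isomorphism $h\colon A+D\to A'+D'$. Take this $h$, together with $f=N\colon NV\to D$, the flag $B\subseteq NV$, $Y=A+D$ and $k=h_3$.

Condition (a) holds on $A$, where $N'h_1=h_0N=h_3N$, and on $D$, where both sides vanish. By Steps 2 and 3 we have $\pi'h=h_2\pi$ on $Y$, so $h$ matches $Y\cap\ker\pi=Y\cap B$. This is (b). Condition (c) holds since $h_3$ matches $NB=C$ and $N(NV)=D$. We obtain $h_4\colon NV\to N'V'$ which matches $A$ and $B$ and satisfies $N'h_4=h_3N=h_4N$.

\textbf{Step 5: the space $V$.} Take $f=N\colon V\to NV$, the flag $U\subseteq V$, $Y=NV$ and $h=k=h_4$. Since $Y\cap U=A$ and $NU=B$, all three conditions hold by Step 4. The extension $g\colon V\to V'$ matches $U$ and satisfies $N'g=h_4N=gN$. It is an isomorphism of the triples.
\end{proof}

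\section{The finiteness criterion}\label{crit}
\begin{theorem}\label{main}
Let $K$ be an infinite field, let $x\geq1$, and let $P\subseteq\GL_n(K)$ be parabolic of block sizes $(b_1,\dots,b_p)$. The number of $P$-orbits in $\N_n^{(x)}$ is finite precisely in the following cases:
\begin{enumerate}
\item $x\leq2$;
\item $x=3$ and $p=2$;
\item $P=\GL_n(K)$, or the block sizes are $(1,n-1)$ or $(n-1,1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Cases 1 and 2 are finite by Propositions~\ref{two} and~\ref{three}, and $P=\GL_n(K)$ is covered by the Jordan normal form.

For block sizes $(1,n-1)$ we use a standard argument, found for example in \cite[Section 3.3]{BoBu}. Let $U=Kv$ and decompose $V=\bigoplus_iK[N]e_i$ into Jordan blocks. Write $v=\sum_iN^{a_i}q_i(N)e_i$ with $0\leq a_i\leq n$ and polynomials $q_i$ such that $q_i(0)\neq0$. Replacing each $e_i$ by the generator $q_i(N)e_i$ of the same block, we get $v=\sum_iN^{a_i}e_i$. The triple is thus determined by the sizes of the Jordan blocks and the $a_i$. Block sizes $(n-1,1)$ reduce to this case by passing to $(V^*,N^*,U^\perp)$.

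Two situations remain. In each of them, we take $V=J\oplus V_0$, where $J=K[N]v$ is a single Jordan block and $NV_0=0$. We then define a flag depending on $t\in K$, such that $t$ can be recovered from the isomorphism class of the triple. This gives infinitely many orbits.

\textit{Let $x\geq3$ and $p\geq3$.} Take $\dim J=3$ and a flag $(H_i)$ in $V_0$ whose successive quotients have dimensions $b_1-1,b_2-1,b_3-1,b_4,\dots,b_p$. Set
\[F_1=Kv\oplus H_1,\qquad F_2=\langle v,(N+tN^2)v\rangle\oplus H_2,\qquad F_i=J\oplus H_i\quad(i\geq3).\]
Then $t$ is the only scalar $s$ with $(N+sN^2)F_1\subseteq F_2$.

\textit{Let $x\geq4$, $p=2$ and $b_1,b_2\geq2$.} Take $\dim J=4$ and a subspace $H\subseteq V_0$ of dimension $b_1-2$. Set
\[U=\langle v,(N+tN^3)v\rangle\oplus H.\]
For $u=\alpha v+\beta(N+tN^3)v+w$ with $w\in H$, we have
\[N^3u=\alpha N^3v,\qquad(N+sN^3)u=\alpha(N+sN^3)v+\beta N^2v.\]
If $\alpha\neq0$, the last vector lies in $U$ exactly when $\beta=0$ and $s=t$. Thus $t$ is the only scalar $s$ for which some $u\in U$ satisfies $N^3u\neq0$ and $(N+sN^3)u\in U$.
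\end{proof}

\end{document}
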